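\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\Sph}{\widehat{\bbC}}
\newcommand{\Dc}{\mathcal{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Invariance of Atoms under Branched Coverings]{A Short Proof of the Invariance of Atoms under Branched Coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The {\bf atoms} of a compact set $K\subset\Sph$ are the elements of its finest upper semi-continuous decomposition into continua whose quotient is a Peano compactum. Luo, Yang and Yao proved that a branched covering $f:\Sph\to\Sph$ maps each atom of $f^{-1}(K)$ onto an atom of $K$. We give a short proof that uses only textbook continuum theory and the non-planarity of the graph $\mathsf{K}_{3,3}$. The existence of atoms is not assumed, but is obtained along the way. The same argument applies to finite-to-one open maps between compacta on arbitrary closed surfaces.
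\end{abstract}

\maketitle
\tableofcontents

\section{Background and Results}

Throughout, a {\bf compactum} is a nonempty compact metric space, a {\bf continuum} is a connected compactum, and maps are continuous. A compactum is a {\bf Peano compactum} if each of its components is locally connected and, for each $\varepsilon>0$, only finitely many components have diameter exceeding $\varepsilon$. A {\bf Peano decomposition} of a compactum $K$ is an upper semi-continuous (usc) decomposition of $K$ into continua whose quotient space is a Peano compactum.

Suppose that one Peano decomposition of $K$ refines all the others. It is then called the {\bf core decomposition} and is written $\Dc_K^{PC}$, as is its quotient space. Its elements are the {\bf atoms} of $K$, and $\pi_K:K\to\Dc_K^{PC}$ is the quotient map. For $K\subset\Sph$, adding the singletons of $\Sph\setminus K$ gives a decomposition $\widehat{\Dc}_K$ of the sphere, with quotient map $\widehat{\pi}_K$.

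Loridant, Luo and Yang \cite[Theorem 7 and Example 7.1]{LLY} showed that the core decomposition exists for every planar compactum, but not for every compactum in $\mathbb{R}^3$. Earlier, Blokh, Curry and Oversteegen \cite{BCO11,BCO13} had treated {\bf unshielded} compacta, namely those equal to the boundary of one complementary domain. Polynomial Julia sets are of this kind. Curry \cite[Question 5.4]{Curry} asked for a finest decomposition of rational Julia sets that is compatible with the dynamics. Luo, Yang and Yao settled the compatibility with the following result \cite[Theorem 1.1]{LYY}, for which we give a new proof.

\begin{theorem}\label{invariance}
Let $f:\Sph\to\Sph$ be a branched covering, $K\subset\Sph$ a compactum, and $L=f^{-1}(K)$. If $e$ is an atom of $L$, then $f(e)$ is an atom of $K$. In particular, when $K$ is the Julia set of a rational function $f$, the rule $\widehat{f}(d)=f(d)$ defines a continuous self-map of $\widehat{\Dc}_K$ satisfying $\widehat{\pi}_K\circ f=\widehat{f}\circ\widehat{\pi}_K$.
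\end{theorem}

For fully invariant unshielded compacta this goes back to \cite[Theorem 30]{BCO11} and \cite[Theorem 20]{BCO13}, which build on work of Kiwi \cite{Kiwi}. The proof in \cite{LYY} starts from the description of atoms in \cite[Theorems 5 and 6]{LLY} by the {\bf Sch\"onflies relation}, which is defined with annuli bounded by Jordan curves. That proof then characterizes the closure of this relation. Since the preimage of an annulus need not be an annulus, it also performs surgery on multiply connected regions. Luo, Thuswaldner, Yao and Zhang \cite{LTYZ} recently carried this method over to closed surfaces.

We use none of these results, and work instead with a notion that does not refer to an embedding. Limits of continua are taken in the Hausdorff distance. A subcontinuum $C$ of a compactum $X$ is a {\bf separated limit} of $X$ if there are a closed set $N\subset X$ and continua $C_n\to C$ such that
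\begin{itemize}
\item $C$ lies in the interior of $N$ relative to $X$;
\item the continua $C_1,C_2,\ldots$ lie in pairwise distinct components of $N$.
\end{itemize}
Both conditions survive the passage to a subsequence of $(C_n)$.

A surjective map $p:X\to Y$ between compacta is {\bf monotone} if its fibers are connected. It is {\bf finitely monotone} if $p^{-1}(M)$ has finitely many components for each continuum $M\subset Y$. It is {\bf confluent} if, for each such $M$, every component of $p^{-1}(M)$ is mapped onto $M$.

Theorem \ref{invariance} will be deduced from the next three statements. Only the first involves the sphere.

\begin{theorem}\label{collapse}
A finitely monotone map of a compactum $X\subset\Sph$ onto a Peano compactum is constant on each separated limit of $X$.
\end{theorem}

\begin{theorem}\label{lift}
Let $p:X\to Y$ be a confluent map between compacta and $C$ a separated limit of $Y$. Then $C=p(C')$ for some separated limit $C'$ of $X$. If $p$ is open, $C'$ may be chosen to contain any prescribed point $u\in p^{-1}(C)$.
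\end{theorem}

\begin{theorem}\label{peano}
Let $h$ be a map of a compactum $X$ into a metric space that is constant on each separated limit of $X$. Then the components of the fibers of $h$ form a Peano decomposition of $X$. Hence, if $X$ has a core decomposition, $h$ is constant on each atom.
\end{theorem}

\begin{remark}
The plan of the proof is that of Blokh, Curry and Oversteegen \cite{BCO13}. They consider all limits of pairwise disjoint continua. They lift these through monotone and open maps, and show that finitely monotone maps of unshielded compacta onto finitely Suslinian compacta collapse them \cite[Lemmas 13, 17, 18 and Theorem 20]{BCO13}. For general planar compacta that class of limits is too large; see Example \ref{square}. What we add is the restriction to separated limits, which is an intrinsic relative of the Sch\"onflies relation of \cite{LLY}, together with Lemma \ref{three}, which makes the unshielded hypothesis unnecessary.

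Three further ideas are borrowed. The use of $\mathsf{K}_{3,3}$ in Lemma \ref{three} imitates a familiar proof of Moore's triod theorem \cite{Moore}. Lemma \ref{detect} is the classical construction of a continuum of convergence \cite[Theorem 5.12]{Nadler}. The function $h$ in Section \ref{sec-atoms} is a real-valued form of the relation $\pi_L(f^{-1}(x))=\pi_L(f^{-1}(y))$ used in \cite[Section 3]{LYY}.
\end{remark}

\begin{remark}
For maps between closed surfaces, \cite[Theorem 2.5]{LTYZ} states that branched coverings send atoms \emph{into} atoms, and that unbranched coverings send atoms \emph{onto} atoms. Our argument gives ``onto'' in the branched case as well. See Theorem \ref{surfaces}.
\end{remark}

Section \ref{sec-limits} contains the proofs of Theorems \ref{collapse} to \ref{peano}. Section \ref{sec-atoms} derives from them the existence of atoms and Theorem \ref{invariance}. Section \ref{sec-examples} illustrates the definitions and is not needed for the proofs.

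\section{On separated limits and the maps that collapse them}\label{sec-limits}

We rely on the following standard facts.
\begin{itemize}
\item[(F1)] Every sequence of subcontinua of a compactum has a subsequence converging to a continuum. If $C_n\to C$ and $g$ is a map, then $g(C_n)\to g(C)$. See \cite[Chapter IV]{Nadler}.
\item[(F2)] (Boundary bumping.) If $E$ is a proper closed subset of a continuum $A$, then every component of $E$ meets $\overline{A\setminus E}$. See \cite[Theorem 5.6]{Nadler}.
\item[(F3)] A partition of a compactum into closed sets is usc exactly when its equivalence relation is closed, and the quotient is then a compactum. The components of the fibers of a map between compacta form a usc decomposition. See \cite[Chapter III and Lemma 13.2]{Nadler}.
\item[(F4)] Under a monotone map the preimage of a continuum is a continuum, so monotone maps are finitely monotone and confluent. Open surjections between compacta are confluent. See \cite[Chapter VIII, (2.2) and (7.5)]{Whyburn}.
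\item[(F5)] The complete bipartite graph $\mathsf{K}_{3,3}$ does not embed in $\Sph$. See \cite[Theorem 64.2]{Munkres}.
\end{itemize}

All the plane topology that we need is in the next lemma.

\begin{lemma}\label{three}
Let $C$ be a separated limit of a compactum $X\subset\Sph$, with $N$ and $(C_n)$ as in the definition. Then $X$ does not contain three pairwise disjoint continua $A_1,A_2,A_3$ each of which meets every $C_n$.
\end{lemma}

\begin{proof}
Suppose that it does, and let $P_n$ be the component of $N$ containing $C_n$. For each $n$ and each $i\in\{1,2,3\}$ choose a component $B_{n,i}$ of $A_i\cap N$ that meets $C_n$. Then $B_{n,i}\subset P_n$. The continuum $A_i$ meets more than one component of $N$, so $A_i\not\subset N$. By (F2), $B_{n,i}$ contains a point $z_{n,i}$ of $\overline{A_i\setminus N}$. This compact set misses $C$, because $C$ is interior to $N$. After passing to a subsequence, we thus have $z_{n,i}\to z_i\in A_i\setminus C$ for $i=1,2,3$.

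Choose pairwise disjoint closed round disks $D_i$ centered at $z_i$, so small that $D_i$ misses $C$ and misses $A_j$ for $j\ne i$. For all large $n$, the continuum $C_n$ misses the three disks and $z_{n,i}\in D_i$ for each $i$. Discarding finitely many terms, we may assume this for all $n$. Then
\begin{equation}\label{legs}
C_n\cup B_{n,i}\ \text{ is a continuum in $P_n$ that meets $D_i$ and misses the other two disks.}
\end{equation}
Figure \ref{fig-three} shows the situation for two values of $n$. We check that there is no room for a third.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\foreach \k in {1,2,3}
{
\draw[fill=gray!25] (3*\k,0) circle (0.55);
\node at (3*\k-1,0) {$D_{\k}$};
\draw[thick] (3*\k,1.6) -- (3*\k,0.3);
\draw[thick] (3*\k,-1.6) -- (3*\k,-0.3);
\node[right] at (3*\k,1.05) {$B_{1,\k}$};
\node[right] at (3*\k,-1.05) {$B_{2,\k}$};
\fill (3*\k,0) circle (0.05);
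}
\draw[very thick] (2.2,1.6) -- (9.8,1.6) node[right] {$C_1$};
\draw[very thick] (2.2,-1.6) -- (9.8,-1.6) node[right] {$C_2$};
\end{tikzpicture}
\caption{Each $C_n$ is joined to all three disks within its own component of $N$.}\label{fig-three}
\end{figure}

For $n=1,2,3$ take pairwise disjoint open sets $G_n\supset P_n$ of $\Sph$ and points $c_n\in C_n$. By \eqref{legs}, the component of the open set $G_n\setminus\bigcup_{j\ne i}D_j$ that contains $c_n$ meets $D_i$. It therefore contains an arc from $c_n$ to $D_i$ made of finitely many geodesic segments. End this arc at its first point $w_{n,i}$ in $D_i$, which lies on $\partial D_i$.

For fixed $n$, the three arcs form a finite connected graph in $G_n$. This graph meets the disks only at $w_{n,1},w_{n,2},w_{n,3}$, and these are vertices of degree one. A minimal connected subgraph containing them is a tree $T_n$ with exactly these three leaves. So $T_n$ consists of three arcs that issue from a point $v_n$ and are otherwise disjoint.

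The trees $T_1,T_2,T_3$ are pairwise disjoint. Adding the nine radii from $w_{n,i}$ to $z_i$, we obtain an embedding of $\mathsf{K}_{3,3}$ with vertex classes $\{v_1,v_2,v_3\}$ and $\{z_1,z_2,z_3\}$. This contradicts (F5).
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{collapse}}]
Let $g:X\to Y$ be the map and $C=\lim C_n$ a separated limit. Suppose that $g(C)$ is not a point. Since $g(C_n)\to g(C)$, the diameters of the continua $g(C_n)$ eventually exceed some $\varepsilon>0$. Only finitely many components of $Y$ are that large. So we may assume that all the $g(C_n)$, and hence also $g(C)$, lie in a single component $Z$ of $Y$.

Pick three distinct points of the nondegenerate continuum $g(C)$. As $Z$ is locally connected, they have pairwise disjoint neighborhoods $W_1,W_2,W_3$ in $Z$ that are continua. For large $n$ the set $g(C_n)$ meets each $W_i$, that is, $C_n$ meets each $g^{-1}(W_i)$. These three preimages are pairwise disjoint and have finitely many components. Along a subsequence, therefore, every $C_n$ meets one and the same component $A_i$ of $g^{-1}(W_i)$, for $i=1,2,3$. This contradicts Lemma \ref{three}.
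\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{lift}}]
Take $N$ and $C_n\to C$ as in the definition, and choose points $u_n\in p^{-1}(C_n)$. If $p$ is open and $u\in p^{-1}(C)$ is prescribed, then the image of any open ball about $u$ is an open set meeting $C$, so it meets $C_n$ for all large $n$. In that case $\operatorname{dist}(u,p^{-1}(C_n))\to0$, and we choose $u_n\to u$.

Let $C_n'$ be the component of $p^{-1}(C_n)$ containing $u_n$. By confluence, $p(C_n')=C_n$. A subsequence of $(C_n')$ converges to a continuum $C'$ with $p(C')=C$, and $u\in C'$ if $u$ was prescribed. The closed set $p^{-1}(N)$ contains $C'$ in its interior. The continua $C_n'$ lie in distinct components of $p^{-1}(N)$, because their images lie in distinct components of $N$. Thus $C'$ is a separated limit.
\end{proof}

For Theorem \ref{peano} we need one more observation.

\begin{lemma}\label{detect}
If a compactum $Y$ is not a Peano compactum, it has a separated limit with more than one point.
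\end{lemma}

\begin{proof}
If infinitely many components of $Y$ have diameter exceeding some $\varepsilon>0$, take $N=Y$ and a convergent sequence of distinct such components.

Otherwise some component $Z$ of $Y$ is not locally connected. Then there are a relatively open set $U\subset Z$ and a point $y\in U$ whose component in $U$ is not a neighborhood of $y$ in $Z$. Let $B$ and $N$ be the closed balls of $Y$ about $y$ with radii $r$ and $2r$, where $r>0$ is so small that $N\cap Z\subset U$. The component $P$ of $N$ containing $y$ is a connected subset of $N\cap Z$, so it is not a neighborhood of $y$ in $Z$ either. In particular $Z\not\subset N$.

Choose $y_n\in(Z\cap B)\setminus P$ with $y_n\to y$. A component of $N$ other than $P$ is closed and omits $y$, so it contains $y_n$ for only finitely many $n$. We may therefore assume that the $y_n$ lie in distinct components of $N$. By (F2), the component $C_n$ of $Z\cap B$ through $y_n$ contains a point at distance $r$ from $y$. A subsequence of $(C_n)$ converges to a continuum $C\subset B$ that contains both $y$ and a point at distance $r$ from $y$. Since $B$ is interior to $N$, this $C$ is a separated limit.
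\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{peano}}]
By (F3), the components of the fibers of $h$ form a usc decomposition $\Dc$. Its quotient map $q:X\to Y$ is monotone, hence confluent. By Theorem \ref{lift}, any separated limit of $Y$ equals $q(C')$ for a separated limit $C'$ of $X$. Now $C'$ is connected and lies in a fiber of $h$, so $q(C')$ is a point. By Lemma \ref{detect}, $Y$ is a Peano compactum. The core decomposition, if it exists, refines $\Dc$, which gives the last assertion.
\end{proof}

\section{Atoms exist and branched coverings map them onto atoms}\label{sec-atoms}

We first recover the existence theorem of \cite{LLY}.

\begin{theorem}\label{existence}
Every compactum $X\subset\Sph$ has a core decomposition.
\end{theorem}

\begin{proof}
Let $\sim$ be the intersection of all closed equivalence relations on $X$ under which each separated limit lies in one class. By Theorem \ref{peano}, applied to the quotient map $X\to X/{\sim}$, the components of the classes of $\sim$ form a Peano decomposition $\Dc$. Let $\Dc'$ be any Peano decomposition. By Theorem \ref{collapse}, its quotient map is constant on each separated limit. So the closed equivalence relation of $\Dc'$ contains $\sim$, and $\Dc$ refines $\Dc'$.
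\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{invariance}}]
A branched covering of $\Sph$ is a finite-to-one open surjection. So is its restriction $f:L\to K$, since $f(V\cap L)=f(V)\cap K$ for every $V\subset\Sph$. By (F4) this restriction is confluent. Fix an atom $e$ of $L$.

We first show that $f(e)$ lies in an atom. Let $W\subset\Dc_K^{PC}$ be a continuum. Then $M=\pi_K^{-1}(W)$ is a continuum; fix $x\in M$. By confluence, every component of $f^{-1}(M)$ meets the finite set $f^{-1}(x)$. Hence $\pi_K\circ f:L\to\Dc_K^{PC}$ is finitely monotone. By Theorems \ref{collapse} and \ref{peano} it is constant on $e$. Thus $f(e)\subset d$ for an atom $d$ of $K$.

For the reverse inclusion, fix a metric on $\Dc_L^{PC}$ and let $\varphi(u)$, for $u\in L$, be the distance from $\pi_L(u)$ to the point $e\in\Dc_L^{PC}$. The function $\varphi$ vanishes exactly on $e$. By Theorem \ref{collapse}, applied to $\pi_L$, it is constant on each separated limit of $L$. Define
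\[
h(x)=\min\left\{\varphi(u):\ u\in f^{-1}(x)\right\},\qquad x\in K.
\]
For every real $t$, the set $\{h<t\}=f(\{\varphi<t\})$ is open in $K$ and the set $\{h\le t\}=f(\{\varphi\le t\})$ is compact. So $h$ is continuous, and its zero set is $f(e)$.

Let $x$ and $y$ be points of a separated limit $C$ of $K$. Choose $u\in f^{-1}(x)$ with $\varphi(u)=h(x)$. By Theorem \ref{lift}, there is a separated limit $C'\ni u$ of $L$ with $f(C')=C$. Picking $v\in C'$ with $f(v)=y$, we get
\[
h(y)\le\varphi(v)=\varphi(u)=h(x).
\]
By symmetry, $h$ is constant on $C$. Theorem \ref{peano} now shows that $h$ is constant on the atom $d$. As $h$ vanishes on $f(e)\subset d$, it vanishes on all of $d$. Hence $d\subset f(e)$, and so $f(e)=d$.

Finally, let $K$ be the Julia set of a rational function $f$. Then $L=K$, so $f$ maps atoms of $K$ onto atoms of $K$, and points outside $K$ to points outside $K$. Therefore $\widehat{f}$ is well defined and $\widehat{f}\circ\widehat{\pi}_K=\widehat{\pi}_K\circ f$. It is continuous because $\widehat{\pi}_K$ is a quotient map.
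\end{proof}

The argument proves more than was stated. In the next theorem, the existence assertion is due to \cite[Theorem 2.3]{LTYZ}.

\begin{theorem}\label{surfaces}
Let $K$ and $L$ be compacta, each contained in some closed surface. Then both have core decompositions, and every finite-to-one open surjection $f:L\to K$ maps each atom of $L$ onto an atom of $K$. This applies in particular when $f$ is a branched covering between closed surfaces and $L=f^{-1}(K)$.
\end{theorem}

\begin{proof}
The proof that $f(e)=d$ used only that $f:L\to K$ is a finite-to-one open surjection, and the sphere entered only through Lemma \ref{three}. So it suffices to prove that lemma on a closed surface $S$, say of Euler characteristic $\chi$.

By Euler's formula, a connected simple bipartite graph with $a\ge3$ vertices and $b$ edges that embeds in $S$ satisfies $b\le2(a-\chi)$; see \cite{MT}. Hence $\mathsf{K}_{m,3}$ does not embed in $S$ for $m=7-2\chi$. Give $S$ a Riemannian metric and repeat the proof of Lemma \ref{three}, with small geodesic disks $D_i$ and with $n=1,\ldots,m$ in place of $n=1,2,3$. It produces an embedding of $\mathsf{K}_{m,3}$ in $S$, which is a contradiction.
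\end{proof}

\section{Examples}\label{sec-examples}

Example \ref{square} explains the role of the set $N$ in the definition of a separated limit.

\begin{example}\label{square}
In the square $[0,1]^2$, every horizontal segment is a limit of pairwise disjoint continua, although all atoms are points. On the other hand, a locally connected compactum has no separated limit. Indeed, if $C$ is interior to $N$ and $C_n\to C$, then the component of the interior of $N$ that contains $C$ is open, so it contains $C_n$ for all large $n$.
\end{example}

In the remaining examples, $H=\{0\}\cup\{1/n:n\ge1\}$. Example \ref{ladder} shows that ``three'' cannot be replaced by ``two'' in Lemma \ref{three}.

\begin{example}\label{ladder}
Let $X=(H\times[0,1])\cup([0,1]\times\{0,1\})$ and $0<t<\frac12$. The segments $C_n=\{1/n\}\times[t,1-t]$ lie in distinct components of $N=H\times[t/2,1-t/2]$, so $\{0\}\times[t,1-t]$ is a separated limit. The two disjoint continua $\{(x,y)\in X:y\le t\}$ and $\{(x,y)\in X:y\ge1-t\}$ meet every $C_n$. Letting $t\to0$, we also see from Theorem \ref{collapse} that $\{0\}\times[0,1]$ lies in one atom.
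\end{example}

Example \ref{space} shows that Theorem \ref{collapse} fails in $\mathbb{R}^3$.

\begin{example}\label{space}
Let $F\subset\mathbb{R}^2$ be the union of the segments from $(0,1)$ to the points of $H\times\{0\}$, and let $X=F\times[0,1]$. The segments $\{(1/n,0)\}\times[0,1]$ lie in distinct components of $N=\{(x,y,z)\in X:y\le\frac12\}$, so $C=\{(0,0)\}\times[0,1]$ is a separated limit. The projection $(x,y,z)\mapsto z$ is a monotone map of $X$ onto $[0,1]$ that is not constant on $C$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BCO11} A.~Blokh, C.~Curry and L.~Oversteegen, \emph{Locally connected models for Julia sets}, Adv. Math. 226 (2011), 1621--1661.

\bibitem{BCO13} A.~Blokh, C.~Curry and L.~Oversteegen, \emph{Finitely Suslinian models for planar compacta with applications to Julia sets}, Proc. Amer. Math. Soc. 141 (2013), 1437--1449; arXiv:1009.1565.

\bibitem{Curry} C.~Curry, \emph{Irreducible Julia sets of rational functions}, J. Difference Equ. Appl. 16 (2010), 443--450.

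\bibitem{Kiwi} J.~Kiwi, \emph{$\mathbb{R}$eal laminations and the topological dynamics of complex polynomials}, Adv. Math. 184 (2004), 207--267.

\bibitem{LLY} B.~Loridant, J.~Luo and Y.~Yang, \emph{A core decomposition of compact sets in the plane}, Adv. Math. 343 (2019), 219--244; arXiv:1712.06300.

\bibitem{LTYZ} J.~Luo, J.~Thuswaldner, X.-T.~Yao and S.~Zhang, \emph{Atoms of compacta on closed surfaces}, arXiv:2603.27054 (2026).

\bibitem{LYY} J.~Luo, Y.~Yang and X.-T.~Yao, \emph{A model for planar compacta and rational Julia sets}, arXiv:2209.03773 (2022). For rational functions see also their earlier preprint \emph{Peano model for planar compacta and a lemma by Beardon}, arXiv:1803.09199.

\bibitem{MT} B.~Mohar and C.~Thomassen, \emph{Graphs on Surfaces}, Johns Hopkins University Press, 2001.

\bibitem{Moore} R.~L.~Moore, \emph{Concerning triods in the plane and the junction points of plane continua}, Proc. Nat. Acad. Sci. U.S.A. 14 (1928), 85--88.

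\bibitem{Munkres} J.~R.~Munkres, \emph{Topology}, 2nd ed., Prentice Hall, 2000.

\bibitem{Nadler} S.~B.~Nadler, Jr., \emph{Continuum Theory: An Introduction}, Marcel Dekker, 1992.

\bibitem{Whyburn} G.~T.~Whyburn, \emph{Analytic Topology}, Amer. Math. Soc. Colloq. Publ. 28, 1942.

\end{thebibliography}

\end{document}
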